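\documentclass{article}

\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}

\title{End to End Gluing of Metrics of Constant Positive Scalar
Curvature without Nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We show that two complete metrics of constant positive scalar curvature
can be joined along any two Delaunay ends of equal necksize. No further
hypothesis is needed if one accepts a controlled number of additional,
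arbitrarily thin ends. We also give general conditions under which these
ends can be avoided, and an example in which they cannot.

Let $n\geq3$ and let $\bar M_1,\bar M_2$ be closed connected conformal
$n$-manifolds, the round sphere being the main example. Put
$M_1=\bar M_1\setminus\{p_0,\dots,p_{k_1-1}\}$ and
$M_2=\bar M_2\setminus\{q_0,\dots,q_{k_2-1}\}$, and assume that
$\bar M_i$ is conformally flat near the punctures. Let $g_i$ be a
{\em singular Yamabe metric} on $M_i$, that is, a complete conformal
metric of scalar curvature $n(n-1)$. Near each puncture there are
cylindrical coordinates in which
$$g_i=(v_\epsilon(t)+w_i(t,\theta))^{\frac4{n-2}}(dt^2+d\theta^2)$$
with $w_i$ decaying \cite{CGS,KMPS}. In this paper {\em decaying} always
means $O(e^{-\gamma t})$ for some $\gamma>1$. The Delaunay solution
$v_\epsilon$ has period $T_\epsilon$ and takes its minimum $\epsilon$,
the necksize, at $t=0$. The largest necksize $\bar\epsilon$ belongs to
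the cylinder. Solutions of $L_{g_i}\psi=(\Delta_{g_i}+n)\psi=0$ are called
Jacobi fields. Let $d_i$ be the dimension of the space of Jacobi fields
which decay on every end of $M_i$. The metric $g_i$ is
{\em unmarked nondegenerate} if $d_i=0$.

Suppose the necksizes at $p_0$ and $q_0$ both equal $\epsilon$, and fix
$\phi\in O(n)$. Identifying $(t,\theta)$ near $p_0$ with
$(\ell-t,\phi\theta)$ near $q_0$ gives a conformal connected sum with
neck $[0,\ell]\times S^{n-1}$. For $\ell=mT_\epsilon$ the function
$$\tilde v_m=v_\epsilon(t)+w_1(t,\theta)+w_2(\ell-t,\phi\theta)$$
is an approximate solution on the neck. On round spheres, Ratzkin
\cite{R} corrected it to an unmarked nondegenerate solution under two
hypotheses. The first is that $d_1=d_2=0$. The second is that $g_1$ lies
in a differentiable family whose necksize at $p_0$ is $\epsilon+s$, for
small $s$ of either sign; this never holds at a cylindrical end. He also
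asked how much of the construction survives on other manifolds.

\begin{defn}\label{gluing}
Let $x_1,\dots,x_N\in M_1\sqcup M_2$ lie outside the neck. A {\em gluing
of $g_1$ and $g_2$ with auxiliary ends at $x_1,\dots,x_N$} is a sequence
of singular Yamabe metrics $g^{(m)}$, $m\geq m_0$, on connected sums as
above. These sums are formed with lengths $\ell_m$, in coordinates which
differ from the given ones by M\"obius transformations tending to the
identity. We require the following.
\begin{itemize}
\item[(i)] The metric $g^{(m)}$ has $k_1+k_2-2+N$ punctures, converging to
the points $p_j,q_j,x_j$ with $j\geq1$. The necksizes converge to the
original ones at $p_j,q_j$ and to zero at $x_j$.
\item[(ii)] $g^{(m)}\to g_i$ smoothly on compact subsets of
$M_i\setminus\{x_1,\dots,x_N\}$.
\item[(iii)] $\ell_m/(mT_\epsilon)\to1$. After $[0,\ell_m]$ is mapped
linearly onto $[0,mT_\epsilon]$, the conformal factor on the neck is
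$\tilde v_m+o(1)$ uniformly.
\end{itemize}
\end{defn}

Moving the origins of $t$ by whole periods only renumbers the sequence,
so any given points can be put outside the neck. In section
\ref{obstruction} we define an obstruction space $K$ of Jacobi fields.
Its dimension $d$ satisfies $d\leq d_1+d_2+1$, and $d=0$ under the
hypotheses of \cite{R}.

\begin{thm}\label{main}
Let $g_1,g_2$ be any singular Yamabe metrics with the same necksize at
$p_0$ and $q_0$. For every $\phi$ they have a gluing with at most $d$
auxiliary ends, which can be placed in any given neighborhoods of $p_0$
and $q_0$. If $\bar M_1$ and $\bar M_2$ are round spheres, the glued
metrics are unmarked nondegenerate.
\end{thm}

If $g_2$ is a Delaunay metric then $d=d_1$. So every singular Yamabe
metric on a punctured sphere is a limit of unmarked nondegenerate ones
with at most $d_1$ more ends. The next two theorems use no auxiliary
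ends.

\begin{thm}\label{noaux}
There is a countable set $\mathcal X_n\subset(0,\bar\epsilon)$ with the
following property. Let $g_1,g_2$ be singular Yamabe metrics on punctured
round spheres with necksize $\epsilon$ at $p_0$ and $q_0$. Assume each is
unmarked nondegenerate, or is a limit of such metrics in the sense of
section \ref{without}. Suppose that either
\begin{itemize}
\item[(a)] $\epsilon\notin\mathcal X_n$ (for instance, the ends are
cylindrical), or
\item[(b)] both are limits of unmarked nondegenerate metrics with smaller
necksize at the chosen end, or both are limits of such metrics with
larger necksize.
\end{itemize}
Then for every $\phi$ there is an unmarked nondegenerate gluing without
auxiliary ends. In the case of doubling, where $g_2=g_1$, $q_0=p_0$ and
$\phi=\mathrm{id}$, a gluing without auxiliary ends exists for every
$\epsilon$.
\end{thm}

\begin{thm}\label{nonflat}
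Let $g_1,g_2$ be any singular Yamabe metrics on punctured round spheres
with the same necksize at $p_0$ and $q_0$, and let $B_i\Subset M_i$ be
any balls. For every $\phi$ there is a gluing without auxiliary ends,
provided the conformal class may change inside $B_1\cup B_2$ by an amount
tending to zero in $C^\infty$.
\end{thm}

One would like a gluing theorem with no hypotheses, no auxiliary ends and
no change of conformal class. In the generality of theorem \ref{main}
this is false.

\begin{thm}\label{example}
For every $n\geq3$ there are singular Yamabe metrics $g_1$, on a once
punctured closed locally conformally flat manifold, and $g_2$, on a
thrice punctured sphere, which have the same necksize at $p_0$ and $q_0$
but, for some $\phi$, have no gluing without auxiliary ends.
\end{thm}

We do not decide whether this can happen when both summands are round
spheres; see section \ref{questions}.

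The construction of \cite{R} has analogues for constant mean curvature
\cite{JP} and for $Q$-curvature \cite{ACRS}. Thin Delaunay ends go back to
Schoen \cite{S} and to Mazzeo and Pacard \cite{MP}, whose method of
matching Cauchy data we use. Byde \cite{B}, Silva Santos \cite{SS} and Li
and Zhang \cite{LZ} attach such ends to nondegenerate metrics. Here they
serve to remove a degeneracy. The condition we put on their positions is
modeled on the balancing condition of \cite{S,MP} and on that of Arezzo
and Pacard \cite{AP} for K\"ahler blow-ups. The index and duality
arguments, and the real analytic structure of the moduli space, follow
Mazzeo, Pollack and Uhlenbeck \cite{MPU}, who also vary the conformal
class to remove a cokernel. The result closest to theorem \ref{nonflat}
is due to Chru\'sciel and Pollack \cite{CP}. They make a noncylindrical
end exactly Delaunay by a nonconformal deformation, with a small change of
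necksize which is not prescribed.

Sections \ref{delaunay} and \ref{approx} construct families of exact
solutions on the ends and on the neck. Section \ref{linear} identifies the
obstruction to matching them with the rest of the manifold. A thin end at
$x$ changes this obstruction by a positive multiple of evaluation at $x$.
Since Jacobi fields change sign on every end, positive multiples are
enough. We prove theorem \ref{main} in sections \ref{nonlinear} and
\ref{nondeg}, theorems \ref{noaux} and \ref{nonflat} in section
\ref{without}, and theorem \ref{example} in section \ref{necessary}.

\section{Notation}

Put $\kappa=\frac{n-2}2$, $p=\frac{n+2}{n-2}$, $c_n=\frac{n(n-2)}4$ and
$\delta=\sqrt{n/2}>1$. If $g$ has scalar curvature $n(n-1)$, then so does
$(1+\psi)^{2/\kappa}g$ exactly when
$$\NN_g(\psi):=\Delta_g\psi+c_n\big((1+\psi)^p-(1+\psi)\big)=0 .$$
In a flat chart with polar coordinates $(r,\theta)$ we set $t=-\log r$.
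We write $u$ for the conformal factor relative to the flat metric and
$v=r^\kappa u$ for the one relative to the cylinder. The equation and its
linearization are then
\begin{equation}\label{cyl}
v_{tt}+\Delta_\theta v-\kappa^2v+c_nv^p=0,\qquad
L_v=\partial_t^2+\Delta_\theta-\kappa^2+pc_nv^{p-1}.
\end{equation}
Jacobi fields $\psi$ correspond to solutions $w=v\psi$ of $L_vw=0$, which
we also call Jacobi fields. The boundary term in Green's formula is
$$\omega(w,\hat w)=\int_{\{t\}\times S^{n-1}}(w\hat w_t-\hat ww_t)\,d\theta .$$
It is independent of $t$ for Jacobi fields.

We write $\CC w=(w,w_t)|_{t=0}\in C^{2,\alpha}\times C^{1,\alpha}$. The
projection onto spherical harmonics of degree at least two, the {\em high
modes}, is $\Pi$. Degrees zero and one are the {\em low modes}. For a
M\"obius transformation $A$, the conformal factor of the pulled back
metric is $A^*v$. Its derivative along a conformal Killing field $X$ is the
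Jacobi field $X\cdot v$. Finally $|w|_{k,t}$ is the $C^{k,\alpha}$ norm on
$[t,t+1]\times S^{n-1}$, and $\|w\|_{k,\rho}=\sup_t|w|_{k,t}/\rho(t)$ for
a weight $\rho$. We absorb $\phi$ into the coordinates at $q_0$.

\section{Delaunay Metrics}\label{delaunay}

Radial solutions of (\ref{cyl}) conserve
$H=\kappa^2v^2-(v')^2-\kappa^2v^{p+1}$. Let $Z$ be the set of initial data
$z=(v(0),v'(0))$ with $v(0)>0$ and $H\geq0$, and let $v_z$ be the
corresponding solution. Then $0<v_z\leq1$ and $|v_z'|<\kappa v_z$. If
$H=0$, then $v_z$ is a translate of $\cosh^{-\kappa}t$. If $H>0$, it is a
Delaunay solution, whose necksize increases with $H$. Its period $T$ is a
real analytic function of $H$, with $T=2\pi/\sqrt{n-2}$ at the cylinder
and $T\to\infty$ as $H\to0$. We put $\bar z=(v(0),-v'(0))$ and
$L_z=L_{v_z}$.

On the eigenspace of $-\Delta_\theta$ with eigenvalue
$\lambda\in\{0,n-1,2n,\dots\}$, the equation $L_zw=0$ becomes
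$$y''=V_\lambda y,\qquad V_\lambda=\kappa^2+\lambda-pc_nv_z^{p-1}.$$
For $\lambda=n-1$ it has the positive solutions
$y_\pm=e^{\pm t}(\kappa v_z\pm v_z')$. For $\lambda=0$ the solutions are
the derivatives of $v_z$ with respect to $z$. When $H>0$, differentiating
$v_z(t+jT)=v_z(t)$ shows that they satisfy
\begin{equation}\label{monodromy}
y(t+jT)-y(t)=-2j\,T'(H)\,(yv_z''-y'v_z')\,v_z'(t).
\end{equation}

We need estimates which are uniform as $H\to0$ (compare \cite{MP,SS}).
We get them from a value of $\lambda$ between degrees one and two. Since
$n/2\leq V_{2n-1}\leq n(n+4)/4$, there is a unique bounded solution
$\rho=\rho_z$ of $\rho''=V_{2n-1}\rho$ on $[0,\infty)$ with $\rho(0)=1$.
It is positive, and
$$\delta\leq-\rho'/\rho\leq\tfrac12\sqrt{n(n+4)}<\kappa+2 .$$
If $H=0$, then $-\rho'/\rho$ tends to the upper bound, so
$\rho=o(e^{-(\kappa+1)t})$. The quotient $\rho/v_z$ always decreases to
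zero, because $v_z\rho'-\rho v_z'$ tends to zero and has derivative
$v_z\rho\,(2n-1-nv_z^{p-1})>0$.

\begin{lemma}\label{inverse}
Let $z\in Z$, $\|h\|_{0,\rho}<\infty$ and $f=\Pi f\in C^{2,\alpha}$. There
is a unique $w=O(\rho)$ on $t\geq0$ with $L_zw=h$ and $\Pi w(0)=f$. It
satisfies $\|w\|_{2,\rho}\leq C(\|h\|_{0,\rho}+\|f\|)$, with $C$
independent of $z$.
\end{lemma}

\pf For the high modes, $Y(t)=\|w(t)\|_{L^2}$ satisfies
$Y''\geq V_{2n}Y-\|h(t)\|_{L^2}$ where it is positive, while
$\rho''=V_{2n}\rho-\rho$. The maximum principle gives uniqueness. It also
bounds $Y/\rho$ for the solutions of the coercive Dirichlet problems on
$[0,L]$ with $w(L)=0$, and we let $L\to\infty$.

For the low modes let $k_\lambda(\cdot,s)$ solve $y''=V_\lambda y$ with
$y(s)=0$ and $y'(s)=-1$. For $t\leq s$ we have $k_{n-1}(t,s)\geq0$,
because $y_+>0$. The Volterra series for $k_{n-1+\mu}$ in powers of $\mu$
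therefore has nonnegative coefficients. Hence $|k_0|$ and $k_{n-1}$ are
at most $k_{2n-2}$. Since $\rho''=V_{2n-2}\rho+\rho$, we have
$$\rho(t)=\int_t^Lk_{2n-2}(t,s)\rho(s)\,ds+\tilde y(t),$$
where $\tilde y$ is the homogeneous solution with the Cauchy data of
$\rho$ at $L$. It is positive for $t\leq L$, as $V_{2n-2}>0$. Thus the
solutions $\int_t^\infty k_\lambda(t,s)h(s)\,ds$ for $\lambda=0,n-1$ are
bounded by $\rho\sup|h/\rho|$.

No nonzero homogeneous solution in these modes is $O(\rho)$. For $H>0$
this follows from (\ref{monodromy}) and the form of $y_\pm$. For $H=0$ the
function $v_z^{p-1}$ is integrable, so no such solution is
$o(e^{-(\kappa+1)t})$. Local Schauder estimates, which are uniform in $z$,
finish the proof. \qed

\begin{lemma}\label{decay}
If $H(z)>0$, $w$ decays and $|L_zw|\leq Ce^{-t}|w|$, then $w=O(\rho)$.
\end{lemma}

\pf By Floquet theory $\rho\asymp e^{-\mu t}$ for some $\mu$. Suppose
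$w=O(e^{-\gamma t})$ with $\gamma>1$. In the low modes
$|k_\lambda(t,s)|\leq Ce^{|t-s|}$ and no homogeneous solution decays, so
these modes are $O(e^{-(\gamma+1)t})$. For $0<s\leq1$ we have
$(\rho^s)''\leq V_{2n}\rho^s-\rho^s$. So the high modes are $O(\rho^s)$
with $s=\min\{1,(\gamma+1)/\mu\}$. Now iterate. \qed

\begin{prop}\label{ends}
There are $\eta_0,\eta_1,C>0$, independent of $z\in Z$, as follows. If
$f=\Pi f$ and $\|f\|<\eta_0v_z(0)$, then (\ref{cyl}) has exactly one
solution $E(z,f)=v_z+w$ on $t\geq0$ with
$$\Pi w(0)=f,\qquad w=O(\rho),\qquad\|w/v_z\|_{C^{0,\alpha}}\leq\eta_1 .$$
It satisfies $\|w\|_{2,\rho}\leq C\|f\|$, and lemma \ref{inverse} holds for
$L_{E(z,f)}$. The maps $E$ and $D_fE$, with values in $C^{2,\alpha}$ of any
finite cylinder, are continuous in $(z,f)$. Where $H>0$, the map $\CC E$
is real analytic and $D_zE=D_zv_z+O((1+t)\rho)$.
\end{prop}

\pf The equation is $L_zw=-v_z^{p-1}w\,\Gamma(w/v_z)$, with $\Gamma$
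analytic and $\Gamma(0)=0$. Since $\rho/v_z\leq1/v_z(0)$, lemma
\ref{inverse} and the contraction principle give existence, uniqueness and
the bound. The statement about $L_{E(z,f)}$ follows by perturbation.

If $(z_\nu,f_\nu)\to(z,f)$, then $\rho_{z_\nu}\to\rho_z$ locally. By
uniqueness every local limit of $E(z_\nu,f_\nu)$ is $E(z,f)$. Likewise,
for bounded $\dot f_\nu$, every local limit of
$(D_fE(z_\nu,f_\nu)-D_fE(z,f))\dot f_\nu$ is an $O(\rho)$ Jacobi field with
no high modes at $t=0$, so it vanishes. Schauder estimates give
convergence in $C^{2,\alpha}$.

Near $z_0$ with $H(z_0)>0$, substitute $t=sT(z)/T(z_0)$. Then $v_z$ has a
fixed period in $s$, and the equation is analytic in $(z,w)$ on the fixed
space with weight $\rho_{z_0}$. The implicit function theorem gives an
analytic family of solutions, which is $E$ by lemma \ref{decay} and
uniqueness. Undoing the substitution gives the formula for $D_zE$. \qed

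A {\em frame} at a point is a flat chart centered there, defined for
$t>-3$, in which $v=E(z,f)$ for $t\geq0$.

Frames exist at every puncture. Indeed, theorem 1 of \cite{KMPS} states
that, after a M\"obius change of coordinates, a positive solution with a
nonremovable isolated singularity is a Delaunay solution plus a decaying
function. That function is $O(\rho)$ by lemma \ref{decay}. Since
$\rho/v_z\to0$, moving the origin of $t$ far enough gives a frame, with
$\|f\|/v_z(0)$ as small as we like.

Frames with $H=0$ exist at every regular point near which the metric is
conformally flat. To see this, arrange $\nabla u(0)=0$ by a M\"obius
transformation. Then $u$ agrees with a radial solution up to $O(r^2)$, so
$w=O(e^{-(\kappa+2)t})=O(\rho)$.

\section{The Approximate Solution}\label{approx}

We now correct the approximate solution on the neck. Let $z$ be near
$(\epsilon,0)$ and put
$$\ell=mT(z),\qquad\beta(t)=e^{-\delta t}+e^{-\delta(\ell-t)},\qquad
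\beta_*=\beta(\ell/2).$$
The constants in this section depend only on $n$ and $\epsilon$. On
$[0,\ell]\times S^{n-1}$ we may prescribe $L_zw$, the high modes of $w$ on
the boundary, and the Cauchy data $c$ of the low modes at $t=\ell/2$. The
solution is unique, and
\begin{equation}\label{neckest}
\|w\|_{2,\beta}\leq C\big(\|L_zw\|_{0,\beta}+\|\Pi w(0)\|+\|\Pi w(\ell)\|
+|c|/\beta_*\big).
\end{equation}
For the high modes this follows as in lemma \ref{inverse}, because
$\beta''\leq V_{2n}\beta-\beta$. For the low modes we integrate from
$\ell/2$, using $|k_\lambda(t,s)|\leq Ce^{|t-s|}$ and $\delta>1$.

\begin{lemma}\label{neck}
Let $f_1,f_2$ be small and $m$ large. Put $w_1=E(z,f_1)-v_z$ and
$w_2=E(\bar z,f_2)-v_{\bar z}$. Then (\ref{cyl}) has a solution
$$v=v_z(t)+w_1(t)+w_2(\ell-t)+e,\qquad\|e\|_{2,\beta}\leq Ce^{-\delta\ell/2}.$$
The map
$$\mathcal E_m(z,f_1,f_2)=\big(\CC(E(z,f_1)-v),\
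\CC(E(\bar z,f_2)-v(\ell-\cdot))\big)$$
is continuous and compact, and has size $O(e^{-\delta\ell/2})$.
\end{lemma}

\pf We have $v_z(\ell-t)=v_{\bar z}(t)$. So for $e=0$ the error in
(\ref{cyl}) is controlled by the product of $w_1(t)$ and $w_2(\ell-t)$.
This product is $O(e^{-\delta\ell})$, so the error is
$O(e^{-\delta\ell/2})$ in the norm $\|\cdot\|_{0,\beta}$. We solve for $e$
by contraction, using (\ref{neckest}) with zero boundary data and $c=0$.

The boundary values of $e$ are low modes, so $e$ is bounded in
$C^{4,\alpha}$. So is $w_i$ away from its own boundary. This gives
compactness, and continuity then follows from the uniqueness of $e$. \qed

\section{Linear Analysis}\label{linear}

\subsection{The Linear Matching Problem}

Let $g$ be a singular Yamabe metric with $k$ punctures on a possibly
disconnected manifold. Choose disjoint frames at the punctures, with
$v_j=E(z_j,f_j)$. The {\em core} $\Omega$ is the complement of the ends
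$\{t>0\}$.

Let $\TT_j$ be the space of decaying Jacobi fields on the $j$th end. It is
the range of $D_fE$, by lemma \ref{decay} and proposition \ref{ends}. Let
$\JJ_j$ be spanned by $\TT_j$, the range of $D_zE$ and the fields
$X\cdot v_j$. Rotations give elements of $\TT_j$, and the dilation gives
$v_{z_j}'$ plus a decaying function. Hence
$$\JJ_j/\TT_j=W_j^0\oplus W_j^1 .$$
Here $W_j^0$ consists of the fields $y+{}$(decaying) with $y''=V_0y$, and
we label them by $y$. The space $W_j^1$ comes from translations and special
conformal transformations, and has leading terms $y_\pm\theta_i$. Letting
$t\to\infty$ shows that $\omega$ descends to the quotient, that the two
summands are $\omega$-orthogonal, and that $\omega$ is nondegenerate on
each. So $W=\bigoplus_j\JJ_j/\TT_j$ is a symplectic space of dimension
$2k(n+1)$.

For a subspace $S\subset W$ let $\JJ_S\subset\bigoplus_j\JJ_j$ be its
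preimage, and let $S^\omega$ be its $\omega$-orthogonal complement. Define
$$D_S:C^{2,\alpha}(\Omega)\times\JJ_S\to
C^{0,\alpha}(\Omega)\times(C^{2,\alpha}\times C^{1,\alpha})^k,$$
$$D_S(\psi,e)=\big(L_g\psi,\ (\CC(v_j\psi-e_j))_j\big).$$
Its kernel consists of the global Jacobi fields with asymptotics in $S$.

\begin{prop}\label{fredholm}
The operator $D_S$ is Fredholm of index $\dim S-k(n+1)$. A pair $(h,b)$
lies in its range if and only if
\begin{equation}\label{pairing}
\pi(h,b)(\psi):=\int_\Omega\psi h-\sum_j\omega(\CC(v_j\psi),b_j)=0
\quad\mbox{for all }\psi\in\ker D_{S^\omega}.
\end{equation}
\end{prop}

\pf Consider $\Delta_g-1$ on the union of $\Omega$ and the collars
$\{0\leq t\leq1\}$. Impose zero values at $t=1$ and prescribe the jumps of
the Cauchy data at $t=0$. This transmission problem is uniquely solvable,
with piecewise Schauder estimates. Parametrize the homogeneous solutions on
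the collars by the values of $v_j\psi$ at $t=0$. Restricting these values
to high modes gives an operator of index $-k(n+1)$.

This operator differs from $D_0$ by a compact one. Indeed, on the ends the
difference of the two extensions of $f$ has boundary values in the low
modes, and its Laplacian is bounded in $C^{2,\alpha}$. The index formula
follows.

By Green's formula $\ker D_{S^\omega}$ embeds in the annihilator of the
range of $D_S$. Hence
$$\dim\ker D_S-\dim\ker D_{S^\omega}\geq\operatorname{ind}D_S .$$
The same holds with $S$ and $S^\omega$ exchanged. The two indices add up to
zero, so both inequalities are equalities. \qed

\subsection{The Obstruction Space}\label{obstruction}

Now let $g=g_1\sqcup g_2$, with $z=(\epsilon,0)$ at $p_0$ and at $q_0$. We
call the other ends {\em free}. Let $S$ be spanned by all $W_j^1$, by
$W_j^0$ at the free ends, and by the following elements of
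$W^0_{p_0}\oplus W^0_{q_0}$:
$$(y(t),y(-t))\ \mbox{ with }y''=V_0y,\qquad(v_\epsilon',0),\qquad
(0,v_\epsilon').$$
The pairs $(y(t),y(-t))$ form a Lagrangian subspace of
$W^0_{p_0}\oplus W^0_{q_0}$. So $S^\omega$ consists of those pairs with
$\omega(y,v_\epsilon')=0$.

\begin{defn}
The {\em obstruction space} is $K=\ker D_{S^\omega}$, and $d=\dim K$. Thus
$\psi\in K$ if it is a Jacobi field which decays on the free ends, and if
$v\psi$ equals $y(t)$ at $p_0$ and $y(-t)$ at $q_0$ up to decaying terms,
for some radial solution $y$ with $\omega(y,v_\epsilon')=0$.
\end{defn}

By Green's formula on $M_1$, the form $\omega$ vanishes on the space of
those $y$ which occur. That space is therefore at most one-dimensional, and
$d\leq d_1+d_2+1$.

If $\epsilon<\bar\epsilon$, then $y$ is a multiple of $v_\epsilon'$. Note
that $dH(\dot z)=2(\dot vv_\epsilon''-\dot v'v_\epsilon')$, where
$\dot v=D_zv_z\,\dot z$. So if some infinitesimal deformation of $g_1$
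changes the necksize at $p_0$, pairing with it forces $y=0$. In particular
$d=0$ under the hypotheses of \cite{R}.

\begin{lemma}\label{balance}
Let $U_i\subset M_i$ be connected punctured neighborhoods of $p_0$ and
$q_0$. Let $K$ be any space of Jacobi fields on $M_1\sqcup M_2$, of
dimension $d$. For some $N\leq d$ the map
$$\Sigma(\mu,x)=\sum_{j=1}^N\mu_j\,\mathrm{ev}_{x_j}\in K^*$$
has a zero at which it is a submersion, with all $\mu_j>0$ and with
distinct $x_j\in U_1\cup U_2$.
\end{lemma}

The submersion condition says that no nonzero element of $K$ vanishes,
together with its differential, at every $x_j$.

\medskip
\pf A Jacobi field which is not identically zero on $M_i$ changes sign on
$U_i$. Otherwise it would have no zeros there, by unique continuation and
the strong maximum principle. That would give
$\int|\nabla\chi|^2\geq n\int\chi^2$ for all $\chi\in C_c^\infty(U_i)$,
which fails for slowly varying cutoffs.

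We use induction on $d$, the case $d=0$ being empty. Choose $U=U_i$ so that
the restriction $\bar K$ of $K$ to $U$ has dimension $s>0$. By the change
of sign, the evaluations at points of $U$ generate $\bar K^*$ as a convex
cone, and so do finitely many of them. By unique continuation we can
choose $x$ such that $\mathrm{ev}_x$ lies in no proper subspace spanned by
members of this finite set. Carath\'eodory's theorem then writes
$-\mathrm{ev}_x$ as a combination, with positive coefficients, of a basis
$\mathrm{ev}_{x_1},\dots,\mathrm{ev}_{x_s}$.

Let $\psi_1,\dots,\psi_s$ be the dual basis. The open set where all
$\psi_j<0$ is nonempty and is not all of $U$. So some ball in it touches
its boundary at a point $x_0\in U$. Put $I=\{j:\psi_j(x_0)<0\}$. Then
$$\mathrm{ev}_{x_0}+\sum_{j\in I}|\psi_j(x_0)|\,\mathrm{ev}_{x_j}=0 .$$
Pick $j\notin I$. Then $\psi_j$ vanishes at all of these $|I|+1$ points,
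but $d\psi_j(x_0)\neq0$ by the Hopf lemma. We have thus found a zero
$\zeta_0$ of the map $\Sigma'$ with $|I|+1$ points, at which the range $V$
of $D\Sigma'$ has dimension at least $|I|+1$.

Apply the induction hypothesis to the annihilator $K''\subset K$ of $V$.
It gives a configuration $\zeta_1$ of at most $d-|I|-1$ points. Points of
the first configuration can be dropped from it, since the $1$-jets of
$K''$ vanish there. Let $\Sigma''$ be the corresponding map to $K^*$. The
map
$$(\dot\zeta,\zeta)\mapsto\tau^{-1}\Sigma'(\zeta_0+\tau\dot\zeta)
+\Sigma''(\zeta)$$
extends smoothly to $\tau=0$, where it has a regular zero with
$\zeta=\zeta_1$. Hence $\Sigma'+\tau\Sigma''$ has a regular zero for small
$\tau>0$. \qed

\section{Nonlinear Analysis}\label{nonlinear}

\subsection{The Geometric Deformations}

Let $A=(A_j)$ be M\"obius transformations near the identity, one for each
frame. Define an embedding $\Phi_A$ of $\Omega$ which equals $A_j$ near the
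$j$th boundary sphere and is the identity outside the collars
$\{-1\leq t\leq0\}$. In the collars we interpolate linearly in the flat
coordinates with a fixed cutoff. The metric $g_A=\Phi_A^*g$ has scalar
curvature $n(n-1)$. It depends analytically on $A$, because solutions of
(\ref{cyl}) are analytic. For $\xi=(\psi,(A_j,z_j,f_j)_j)$ put
$$\FF(\xi)=\Big(\NN_{g_A}(\psi),\
\big(\CC((1+\psi)A_j^*v_j-E(z_j,f_j))\big)_j\Big).$$
We use coordinates in which $\xi=0$ corresponds to $g$.

The map $\FF$ is real analytic. Its zeros are singular Yamabe metrics in
the given conformal class, with the frames moved by $A$. Since
$\NN_{g_A}(0)=0$, its derivative at $0$ is $D_W(\psi,e)$ with
$e_j=DE(\dot z_j,\dot f_j)-X_j\cdot v_j$. If we impose
$z_{q_0}=\bar z_{p_0}$, then $e$ ranges over $\JJ_S$, for the space $S$ of
section \ref{obstruction}.

\subsection{The Auxiliary Ends}

\begin{lemma}\label{green}
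Let $B_\nu\subset\{r<10\}$ be Euclidean balls converging to a ball
$B\ni0$, and let $r_\nu\to0$. Let $e_\nu$ be real or complex solutions of
$(\Delta+P_\nu)e_\nu=0$ on $B_\nu\cap\{r\geq r_\nu\}$ which vanish on
$\partial B_\nu$. Assume that $|P_\nu|$ is below a small constant $c(n)$,
and that $P_\nu$ converges locally smoothly in $B\setminus\{0\}$ to a
function $P$ smooth in $B$. Assume that on $r=r_\nu$ the $e_\nu$ are
bounded and $r\partial_re_\nu\to-\mu$. Then
$r_\nu^{2-n}e_\nu\to\mu|S^{n-1}|G$ locally smoothly in $B\setminus\{0\}$,
where $G$ is the Dirichlet Green function of $-\Delta-P$ with pole $0$.
\end{lemma}

\pf The function $r^{2-n}+r^{5/2-n}$ is a positive supersolution of
$\Delta+c(n)$, so $|e_\nu|\leq C(r_\nu/r)^{n-2}$. Hence every limit is a
multiple of $G$. The fluxes of $r_\nu^{2-n}e_\nu$ through $r=r_\nu$ and
through $r=s$ differ by $O(s^2)$, and this identifies the multiple. \qed

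\begin{prop}\label{thin}
Let $g$ be conformally flat near a regular point $x_0$. There are
arbitrarily small balls $B\ni x_0$ as follows. For small
$\varphi\in C^{2,\alpha}(\partial B)$, for $x$ near $x_0$ and for small
$a>0$, there is a solution $\psi_{\varphi,x,a}$ of $\NN_g=0$ on
$B\setminus\{x\}$ with boundary values $\varphi$. It has an end $E(z,f)$ at
$x$ with $H(z)=a$, and it depends continuously on the parameters. As
$(\varphi,a)\to0$,
\begin{equation}\label{monopole}
a^{-1}(\psi_{\varphi,x,a}-\psi_\varphi)\to c_0\,G(\cdot,x),\qquad
c_0=|S^{n-1}|/(n-2),
\end{equation}
locally smoothly in $B\setminus\{x\}$ and uniformly in $x$. Here
$\psi_\varphi$ is the small smooth solution with boundary values
$\varphi$, and $G$ is the Dirichlet Green function of $-L_g$ on $B$.
\end{prop}

\pf Take a frame $v=E(z(0),f_0)$ at $x_0$ so small that $u_0=u(0)$ is
small, and let $B=\{r\leq e^2\}$. Choose a smooth curve $z(a)$ with
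$H(z(a))=a$. For $b\in\R^{n+1}$ let $A(x,b)$ be a dilation and a special
conformal transformation, followed by the translation to $x$. On the
annulus $-2\leq t\leq0$ consider the system
$$\NN_{g_A}(\psi)=0,\qquad\psi|_{\partial B}=\varphi,\qquad
\CC\big((1+\psi)A^*v-E(z(a),f)\big)=0 .$$
Its linearization in $(\psi,b,f)$ has index zero, by the proof of
proposition \ref{fredholm}.

An element of the kernel extends, by $(D_fE\,\dot f-X_b\cdot v)/v$, to a
bounded Jacobi field on $B$. This field vanishes on $\partial B$, so it is
zero because $B$ is small. Thus $X_b\cdot v=O(\rho)=o(e^{-(\kappa+1)t})$.
In flat coordinates this says that $X_b\cdot u$ has zero $1$-jet at the
origin, which forces $b=0$. Then $\dot f=0$ as well.

So the linearization is invertible. By the continuity in proposition
\ref{ends}, the implicit function theorem gives solutions which are
continuous in $(\varphi,x,a)$ up to $a=0$. For $a=0$ the solution is
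uniformly small on $B$, so it is smooth and equals $\psi_\varphi$.

To prove (\ref{monopole}), take a sequence with $(\varphi,a)\to0$ and $x$
convergent, and work in the coordinates of the new end. Let
$u_a=r^{-\kappa}v_{z(a)}$ and
$h=r^{-\kappa}(\kappa v_{z(a)}-v'_{z(a)})/2\kappa$. The equation and the
conservation of $H$ give
$$h_t=\frac{c_n}{2\kappa}u_a^pr^2,\qquad
u_a=h+\frac{ar^{2-n}+\kappa^2u_a^{p+1}r^2}{4\kappa^2h},\qquad
r\partial_ru_a=-2\kappa(u_a-h).$$
Define $r_a$ by $r_a^{n-2}=a/(4\kappa^2u_0^2)$. Since $u_0$ is small, a
continuity argument gives $u_a\leq3u_0$ for $r_a\leq r\leq1$, and so
$h_t=O(r^2)$ there. For $a=0$ we have $h\to u_0$ as $r\to0$. Hence at
$r=r_a$ we get $h\to u_0$, $u_a\to2u_0$ and
$r\partial_ru_a\to-2\kappa u_0$.

The relative difference between $E(z(a),f)$ and $v_{z(a)}$ is
$O(\rho/v_{z(a)})$, together with its derivatives. This tends to zero at
$r_a$, because $\rho/v_{z(a)}$ is decreasing and converges locally to a
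function which tends to zero. Now apply lemma \ref{green}, with
$\mu=2\kappa u_0$, to the difference of the flat conformal factors of
$\psi_{\varphi,x,a}$ and $\psi_\varphi$. The flat Green function is
$u_0u\,G$, and (\ref{monopole}) follows. \qed

We record the new end as a source term. Let $\chi$ be a cutoff equal to $1$
near $\partial B$ and to $0$ on a ball containing all the points $x$. Put
$$\Theta(\varphi,x,a)=\NN_g\big(\psi_\varphi+\chi(\psi_{\varphi,x,a}
-\psi_\varphi)\big).$$
This is supported where $d\chi\neq0$. By interior estimates it is a
continuous compact map into $C^{0,\alpha}$. By (\ref{monopole}) and Green's
formula, for each Jacobi field $\hat\psi$,
\begin{equation}\label{source}
\|\Theta\|\leq Ca,\qquad\int_B\hat\psi\,\Theta=-c_0\,a\,\hat\psi(x)+o(a)
\quad\mbox{as }(\varphi,a)\to0 .
\end{equation}
Suppose a small function $\psi$ solves
$\NN_g(\psi)=\Theta(\psi|_{\partial B},x,a)$. By uniqueness for the
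Dirichlet problem in $B$, it agrees with $\psi_{\varphi,x,a}$ near
$\partial B$. Replacing it by $\psi_{\varphi,x,a}$ in $B$ gives an exact
solution with an end at $x$.

\subsection{Solving the Gluing Problem}\label{solve}

Choose points and weights by lemma \ref{balance}. We may assume that $g$ is
conformally flat on $U_1\cup U_2$. Take disjoint balls about the points as
in proposition \ref{thin}. Then choose the frames at the punctures so far
out that they avoid these balls, and so that $f_{p_0},f_{q_0}$ are small.
Since $\Sigma$ is a submersion, there is a smooth family
$(\mu(\sigma),x(\sigma))$ through the chosen configuration, defined for
$\sigma$ in a small closed ball of $K^*$, with
$\Sigma(\mu(\sigma),x(\sigma))=\sigma$.

Let $\tau=e^{-mT_\epsilon/2}$ and impose $z_{q_0}=\bar z_{p_0}$. We want to
solve
\begin{equation}\label{glue}
\FF(\xi)+(0,\mathcal E_m(\xi))=\Big(\sum_j
\Theta(\psi|_{\partial B_j},x_j(\sigma),\tau\mu_j(\sigma)),\ 0\Big),
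\end{equation}
where $\mathcal E_m$ enters the components at $p_0$ and $q_0$. A solution
matches the core with the free ends, the auxiliary ends and the neck of
lemma \ref{neck}. It therefore defines a singular Yamabe metric.

Write (\ref{glue}) as $D\xi+R(\xi,\sigma)=0$, with $D=D\FF(0)$. By
proposition \ref{fredholm}, the range of $D$ is the kernel of the map $\pi$
to $K^*$. So there is a bounded operator $\mathcal G$ with
$D\mathcal G=\mathrm{Id}$ on $\ker\pi$.

Fix $C_1$ and let $\|\xi\|\leq C_1\tau$. Then $\FF(\xi)-D\xi=O(\tau^2)$,
and $\mathcal E_m=o(\tau)$ because $\delta>1$. By (\ref{source}), for large
$m$,
$$\|R\|\leq C\tau,\qquad\pi R=c_0\tau\sigma+o(\tau),$$
with $C$ independent of $C_1$. So for $C_1=C\|\mathcal G\|$ the map
$$(\xi,\sigma)\mapsto\big(-\mathcal GR,\ \sigma-(c_0\tau)^{-1}\pi R\big)$$
sends the product of the two closed balls into itself. It is the sum of the
contraction $(-\mathcal G(\FF-D),0)$ and a continuous compact map. Such a
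map has a fixed point, by Darbo's theorem \cite{D}. At a fixed point
$\pi R=0$, and hence $D\xi=-R$.

Since $\xi=O(\tau)$ and $\sigma\to0$, conditions (i)--(iii) of definition
\ref{gluing} follow from propositions \ref{ends} and \ref{thin} and lemma
\ref{neck}. This proves the existence part of theorem \ref{main}.

\section{Nondegeneracy of the Solution}\label{nondeg}

Let $\bar M_1$ and $\bar M_2$ be round spheres, so that their connected sum
is also conformal to the round sphere. Suppose that, along a subsequence,
$g^{(m)}$ has a nonzero Jacobi field $\psi_m$ which decays on all ends.
Remove the part $t>1$ of every end and the part $1<t<\ell-1$ of the neck,
and normalize $\sup|\psi_m|=1$ on what remains. On each free or auxiliary
end, lemma \ref{decay} and proposition \ref{ends} give
\begin{equation}\label{endbound}
|v\psi_m|\leq C\rho_z,
\end{equation}
with $C$ independent of $m$.

On the neck we have $\|v-v_z\|_{2,\beta}\leq\eta$, where $\eta$ is as small
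as we like by the choice of frames. Write $v\psi_m=y+\hat w$, where $y$ is
the radial solution of $L_zy=0$ with the same radial Cauchy data as
$v\psi_m$ at $\ell/2$. Put
$$\Lambda=\sup_{[0,\ell]}(|y|+|y'|)+\|\hat w\|_{2,\beta}.$$
Below, $C$ depends only on $n$ and $\epsilon$, and $C'$ is independent of
$m$.

Every conformal Killing field $X$ on the neck extends to the sphere. It
gives a global Jacobi field which is $O(e^t)$ on each end. Green's formula
on one side of the neck shows that $\omega(v\psi_m,X\cdot v)=0$. If $X$ has
unit size near $t=\ell/2$, this implies
$$|\omega(v\psi_m,X\cdot v_z)|\leq C\eta\beta_*\Lambda\quad\mbox{at }t=\ell/2 .$$
The fields $X\cdot v_z$ include $v_z'$ and all solutions of degree one.
Hence the degree one Cauchy data of $\hat w$ at $\ell/2$, and also
$\omega(y,v_z')$, are at most $C\eta\beta_*\Lambda$.

Since $\|L_z\hat w\|_{0,\beta}\leq C\eta\Lambda$, estimate (\ref{neckest})
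gives $\|\hat w\|_{2,\beta}\leq C'+C\eta\Lambda$. The Cauchy data of
$y=v\psi_m-\hat w$ at $t=0$ then satisfy a bound of the same form. Together
with (\ref{monodromy}), this yields
$$\Lambda\leq C'+C(\eta+m\beta_*)\Lambda .$$
So $\Lambda$ is bounded. It follows that $\omega(y,v_z')\to0$ and that
$y(\ell+t)-y(t)\to0$.

A subsequence of $\psi_m$ therefore converges to a nonzero Jacobi field
$\psi$ on $(M_1\sqcup M_2)\setminus\{x_j\}$, with the asymptotics that
define $K$. At $x_j$ the bound (\ref{endbound}) passes to the limit, where
$H=0$. It gives $\psi=o(r)$. So $\psi$ extends smoothly, lies in $K$, and
vanishes together with its differential at every $x_j$. This contradicts
lemma \ref{balance} and completes the proof of theorem \ref{main}. \qed

\section{Gluing without Auxiliary Ends}\label{without}

\subsection{Keeping the Conformal Class}

Let $\MM$ be the set of singular Yamabe metrics on the sphere with ordered
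punctures and a frame at each puncture. A sequence converges in $\MM$ if the
frames and the parameters $z_j$ converge, and the metrics converge smoothly
away from the punctures. This topology is second countable. Let
$\MM'\subset\MM$ be the set of unmarked nondegenerate metrics. The limits in
theorem \ref{noaux} are limits in $\MM$, for some choice of frames. We regard
the value of $H$ at the first puncture as a function on $\MM$.

A neighborhood of any point of $\MM$ is the zero set of the analytic
Fredholm map $\FF$, with all ends free. By Lyapunov--Schmidt reduction it is
a finite-dimensional real analytic set, on which $H$ is analytic. By
diffeomorphism invariance, the range of $D\FF$ at any zero is that of the
operator $D_W$ of the corresponding metric. By proposition \ref{fredholm},
$\MM'$ is thus the set where $D\FF$ is onto. So $\MM'$ is a manifold, and its
complement is an analytic subset.

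Choose a countable base of $\MM$ consisting of sets $U$ which are relatively
compact and semianalytic in these charts. A relatively compact semianalytic
set has finitely many components \cite{BM}. So each $H(U\cap\MM')$ is a finite
union of intervals and points. Let $\mathcal X_n$ be the set of necksizes below
$\bar\epsilon$ which correspond to boundary points of these sets. It is
countable.

\medskip
\noindent{\bf Proof of theorem \ref{noaux}}: We begin with a diagonal
argument. Suppose $g_i^\nu\to g_i$, and each pair $(g_1^\nu,g_2^\nu)$ has equal
necksizes and a gluing without auxiliary ends. Letting $\nu=\nu(m)$ tend to
infinity slowly gives such a gluing of $(g_1,g_2)$. Indeed, if
$\epsilon<\bar\epsilon$, the shifts which put a minimum of the Delaunay
solution of $g_i^\nu$ at $t=0$ tend to zero. The reparametrized approximate
solutions then converge uniformly in $m$. If $\epsilon=\bar\epsilon$, the
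shifts are bounded and we absorb them into $\ell_m$. This does not affect
(iii), because $v_{\bar\epsilon}$ is constant.

Assume (b). For any basic neighborhoods $U_i$ of $g_i$, the two sets
$H(U_i\cap\MM')$ contain a common open interval. By Sard's theorem this
interval contains a regular value of $H|_{\MM'}$. We obtain nondegenerate
metrics in $U_1$ and $U_2$ with the same noncylindrical necksize, at which
$dH\neq0$. For this pair $d=0$, by section \ref{obstruction}. Now apply theorem
\ref{main} and the diagonal argument.

Next we show that (a) implies (b). If $\epsilon<\bar\epsilon$, then $H(g_i)$
lies in the closure of $H(U\cap\MM')$ for every basic neighborhood $U$ of
$g_i$, but not on its boundary. So it lies in the interior, which gives (b).

If $\epsilon=\bar\epsilon$, it suffices to show that a cylindrical end of a
metric in $\MM'$ can be made noncylindrical by a small deformation within
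$\MM'$. If not, no element of $\ker D_W$ has a component in $W^0_{p_0}$.
Removing $W_{p_0}^0$ from the domain of $D_W$ then creates a cokernel of
dimension two. By proposition \ref{fredholm} and nondegeneracy, every element
of $W^0_{p_0}$ is attained by a Jacobi field decaying on the other ends. By
Green's formula $\omega$ would vanish on $W^0_{p_0}$, which is false.

For doubling, the diagonal argument and the previous paragraph let us assume
that $g_1\in\MM'$ and $\epsilon<\bar\epsilon$. Equation (\ref{glue}) with $N=0$
is equivariant under exchange of the summands. An invariant element of $K$ has
$y$ even. But $y$ is a multiple of the odd function $v_\epsilon'$, so $y=0$ and
the element vanishes. Hence $\pi$ vanishes on invariant data, and the fixed
point argument of section \ref{solve} applies to invariant $\xi$. \qed

\subsection{Changing the Conformal Class in Two Balls}

{\bf Proof of theorem \ref{nonflat}}: We first claim that no nonzero
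$\psi\in K$ satisfies
\begin{equation}\label{static}
\nabla^2\psi=\psi\,(\mathrm{Ric}-ng)
\end{equation}
on $B_1\cup B_2$. Otherwise, by analyticity, (\ref{static}) holds on all of
some $M_i$ on which $\psi\not\equiv0$. Then $|\psi|+|\nabla\psi|$ vanishes
nowhere. There is no singular Yamabe metric on the once punctured sphere
\cite{CGS}, so $M_i$ has a free end, on which $\psi$ decays.

Let $\mu(t)=\max_\theta(|\psi|+|\nabla\psi|)$ on that end. Choose
$t_\nu\to\infty$ with $e^t\mu(t)\leq e^{t_\nu}\mu(t_\nu)$ for $t\geq t_\nu$. By
(\ref{static}), a subsequence of $\psi(t_\nu+\cdot)/\mu(t_\nu)$ converges in
$C^1$ on $t\geq0$. The limit is a nonzero $O(e^{-t})$ solution of
(\ref{static}) for a Delaunay metric $ds^2+R(s)^2d\theta^2$. As in \cite{CP},
the mixed components of (\ref{static}) read
$\partial_s(R^{-1}\partial_\theta\psi)=0$. Since $R$ is periodic, the limit is
radial. This contradicts (\ref{monodromy}) and proves the claim.

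For Jacobi fields, (\ref{static}) says that $\psi$ lies in the kernel of the
adjoint of the linearized scalar curvature. So there is a finite-dimensional
space of smooth symmetric tensors $h$, supported in $B_1\cup B_2$, whose
linearized scalar curvatures are mapped onto $K^*$ by $\pi$. Add $h$ to the
variables $\xi$. Replace the first component of $\FF$ by the equation that
$(1+\psi)^{2/\kappa}(g_A+h)$ have scalar curvature $n(n-1)$. Then $D\FF(0)$ is
onto, and section \ref{solve} applies with $N=0$. \qed

\section{An Example Where Auxiliary Ends Are Necessary}\label{necessary}

Fix $\epsilon<\bar\epsilon$ with $T'(H)\neq0$, and let $P=n\theta_1^2-1$, a
spherical harmonic of degree two. In this section we restrict the parameter
$A$ at $p_0$ to the $2n$-dimensional family obtained by exponentiating the
span of the translation and special conformal fields.

Let $v$ be a solution which is close to $v_\epsilon$ near $t=0$. By the
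implicit function theorem there is a unique $(A,z,f)$ near
$(\mathrm{id},(\epsilon,0),0)$ such that
$$\CC(A^*v-E(z,f))=(0,b),\qquad b=\Pi b .$$
We call $b$ the {\em mismatch} of $v$. We say that $b$ is {\em
$\varsigma$-aligned} if $\|\mu b-P\|<\varsigma$ for some $\mu>0$. We say that an
end is {\em $\eta$-standard} if $A^*v=E(z,f)$ for $t\geq0$, with $(A,z,f)$
within $\eta$ of $(\mathrm{id},(\epsilon,0),0)$. Theorem \ref{example} follows
at once from the next two lemmas.

\begin{lemma}\label{push}
For each $\varsigma>0$ there is $\eta>0$ as follows. If the end of $g_1$ at
$p_0$ is $\eta$-standard, there is a metric $g_2$ on a thrice punctured sphere,
with the same necksize at $q_0$, such that in any gluing with $N=0$ and
$\phi=\mathrm{id}$ the mismatch of $g^{(m)}$ is $\varsigma$-aligned for large
$m$.
\end{lemma}

\pf Let $y_2\asymp e^{-\gamma t}$ be the bounded solution of $y''=V_{2n}y$ with
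$y_2(0)=1$. Suppose $w$ is defined on $[0,L]$, and that $w$ and the low modes
of $w_t$ vanish at $L$. We also allow $L=\infty$ with $w$ decaying. Then,
uniformly for $z$ near the orbit of $(\epsilon,0)$,
\begin{eqnarray}
\sup e^{\delta t}|w|_{2,t}&\leq&C\big(\|\Pi w(0)\|+\sup e^{\delta t}
|L_zw|_{0,t}\big),\label{sub}\\
\sup e^{\gamma t}|w|_{2,t}&\leq&C\Big(\|\Pi w(0)\|+\sum_je^{\gamma j}
|L_zw|_{0,j}\Big).\label{crit}
\end{eqnarray}
The first estimate is proved like (\ref{neckest}). For the second one uses, in
the high modes, that the Green function of $-\partial_t^2+V_{2n}$ is
$O(e^{-\gamma|t-s|})$.

{\em The metric $g_2$.} Let $\varsigma'$ be small. Take the Delaunay metric with
the necksize of $g_1$, a point $x$ with $\theta=(1,0,\dots,0)$, and a frame at
$q_0$ far from $x$. With $z_{q_0}$ held fixed, $D\FF(0)$ is onto by proposition
\ref{fredholm}. This is because no nonzero Jacobi field of a Delaunay metric
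decays on one end and grows at most linearly on the other. As in section
\ref{solve}, we can therefore add an end at $x$ with small $H=a$ and with
$\xi=O(a)$. Call the result $g_2$.

To first order in $a$, the high modes of the perturbation are $c_0a$ times those
of the fundamental solution with pole $x$, and they decay on both ends. Their
degree two part is a positive multiple of $P$, and it dominates as $t\to\infty$.
If the frame is far enough from $x$ and $a$ is small, we thus have
$\|f_{q_0}-\mu P\|\leq\varsigma'\mu$ for some $\mu\asymp a$. By (\ref{crit}), the
contraction defining $E$ can be run with the weight $e^{-\gamma t}$. So the
decaying part of $g_2$ at $q_0$ satisfies
\begin{equation}\label{wtwo}
|w_2-\mu y_2P|_{2,t}\leq C\varsigma'\mu\,y_2(t),\qquad t\geq0 .
\end{equation}

{\em Estimates on the neck.} Given a gluing, let $e=A^*v^{(m)}-E(z,f)$, with the
parameters from the definition of the mismatch $b_m$. Then $e(0)=0$,
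$e_t(0)=b_m$, and $e\to0$ locally. Fix $\eta'<\min\{\varsigma',\mu/2\}$. Let $L$
be the largest number such that the cylinder $0\leq t\leq L+1$, in the
coordinates moved by $A$, does not pass the far boundary of the neck, and such
that $|e|\leq\eta'$ on it. Then $L\to\infty$, and
$$|L_ze|_{0,t}\leq C(\eta e^{-t}+|e|_{0,t})\,|e|_{0,t}.$$
Estimate (\ref{sub}) in the variable $L-t$ gives
$|e|_{2,t}\leq C\eta'e^{-\delta(L-t)}$. Applying (\ref{crit}) to $e$ and then to
$e-e_0$ gives
\begin{equation}\label{ezero}
|e-e_0|_{2,t}\leq C(\eta+\eta')\,\eta'e^{-\gamma(L-t)},
\end{equation}
where $e_0=\Pi e_0$ solves $L_ze_0=0$ with $e_0(0)=0$ and $e_0(L)=\Pi e(L)$.

{\em The value of $e(L)$.} Dilate the flat coordinates by $e^L$. Up to a fixed
dilation, the moved coordinates and the neck coordinates then differ
asymptotically by a translation. This translation is bounded, since the conformal
factor is comparable to $r^{-\kappa}$ in both systems. Pass to a subsequential
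limit. By (iii), in the neck coordinates the limit is a Delaunay solution or the
end of $g_2$. In the moved coordinates it is a Delaunay solution plus a function
which decays as $t\to-\infty$. A nonzero translation would add a degree one term
of exact order $e^{-|t|}$. So the translation tends to zero.

Hence $e(L+t)$ converges either to zero or to a translate of $w_2(-t)$. The first
case contradicts the maximality of $L$. In the second case, since
$\eta'<\sup|w_2(0)|$, maximality forces $|e|$ to reach $\eta'$ near $t=L$. By
(\ref{wtwo}), $\Pi e(L)=\mu'(P+O(\varsigma'))$ with $\mu'\asymp\eta'$.

Let $y''=V_{2n}y$, $y(0)=0$ and $y'(0)=1$, so that $y(L)\asymp e^{\gamma L}$. By
(\ref{crit}) and (\ref{ezero}),
$$b_m=\frac{\mu'}{y(L)}\big(P+O(\varsigma'+\eta)\big).$$
This is $\varsigma$-aligned if $\varsigma'$ and $\eta$ are small. \qed

\begin{lemma}\label{fragile}
There is $\varsigma>0$ as follows. For every $\eta>0$ there is a singular Yamabe
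metric $g_1$ on a once punctured closed locally conformally flat manifold, with
an $\eta$-standard end, such that no conformal solution close to $g_1$ on a
neighborhood of the core has a $\varsigma$-aligned mismatch.
\end{lemma}

\pf We join two pieces by many thin necks, so that the whole problem reduces to
one scalar equation which we can prescribe approximately.

{\em The first piece.} Let $Y$ be the quotient of the Delaunay metric by
$(t,\theta)\mapsto(-t,-\theta)$. It is a punctured $\R P^n$ and is unmarked
nondegenerate. Its space $\mathcal B=\ker D_W$ is spanned by the even radial
solution and the fields $(y_+-y_-)\theta_i$. The former grows linearly, since
$T'\neq0$, and the latter grow exponentially. So there is a compactly supported
radial function $\chi$ with $\int\chi=0$ such that $\int\chi\sigma^2$ is positive
definite for $\sigma\in\mathcal B$. One can take a distant bump covering a period,
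minus a fixed bump of the same mass. Let $\chi_0\geq0$ be another radial bump, of
mass one. Choose the core so that both supports lie away from its collar.

Since $D\FF(0)$ is onto, the small solutions of $\FF(\xi)=(0,(0,b))$ form an
analytic family $\psi_{\sigma,b}$, with $\psi_{\sigma,0}=\sigma+O(|\sigma|^2)$ for
$\sigma\in\mathcal B$. For small $c>0$ put
$$h=-L_g\chi+c\chi_0P,\qquad\Psi(\sigma,b)=\int_Y(1+\psi_{\sigma,b})\,h .$$
By the equation, the term $-L_g\chi$ contributes
$\frac12c_np(p-1)\int\chi\psi_{\sigma,b}^2$ plus cubic terms. So $\Psi(\cdot,0)$
has a nondegenerate minimum at $0$, with value $0$. The degree two part of
$D_b\psi\cdot P$ is a positive multiple of $yP/v_\epsilon$, where $y$ is a positive
even solution of $y''=V_{2n}y$. Hence $D_b\Psi(0)P>0$.

{\em The second piece.} Let $X$ be the quotient of the Delaunay metric by one
period. It carries the solutions $1+\psi_s=v_\epsilon(t+s)/v_\epsilon(t)$. We write
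$\dot\psi_s=\partial_s\psi_s$. Since $T'\neq0$, the Jacobi fields of $X$ are the
multiples of $\dot\psi_0$. The functions $v_\epsilon',v_\epsilon'',v_\epsilon'''$ are
linearly independent. So there are smooth signed measures $\nu_0,\nu_1$ on $X$ with
$$\int\dot\psi_0\,d\nu_0=1,\qquad\int\dot\psi_s\,d\nu_1=s^2+O(s^3).$$

{\em The model function.} For $|\vartheta|\leq1$ define a measure on $X\times Y$ by
$$\mathfrak m_\vartheta=\nu_0\otimes h+(\nu_1+\vartheta\nu_0)\otimes\chi_0
+(v_\epsilon\,dt\,d\theta)\otimes\chi_1 .$$
Here $\chi_1\geq0$ is supported in the core, away from the collar, and is so large
that the density is positive on the supports of the first two terms. Put
$$F^0_\vartheta(s,\sigma,b)=\int\dot\psi_s(x')\,(1+\psi_{\sigma,b}(x))\,
d\mathfrak m_\vartheta(x',x).$$
The last term of $\mathfrak m_\vartheta$ contributes nothing, because $v_\epsilon'$ has
mean zero. Thus $F_0^0(s,\sigma,0)=s^2+\Psi(\sigma,0)$ up to cubic terms. At the
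origin $\partial_\vartheta F^0=1$. We fix $\varsigma$ so that $D_bF^0\cdot b'$ has a
positive lower bound there for $\|b'-P\|<\varsigma$.

By the intermediate value theorem, every continuous family $F_\vartheta$ which is
$C^2$-close to $F^0_\vartheta$ near the origin has the following property.
\begin{itemize}
\item[($*$)] For some $\vartheta$, the function $F_\vartheta(\cdot,\cdot,0)$ has a local
minimum with value $0$ at a point $(s_*,\sigma_*)$ close to the origin. Near
$(s_*,\sigma_*,0)$ we have $D_bF_\vartheta\cdot b'>0$ for all $\varsigma$-aligned $b'$.
\end{itemize}
Replace $\mathfrak m_\vartheta$ by a fine Riemann sum
$\sum_ic_i(\vartheta)\delta_{(x_i',x_i)}$, with $c_i>0$ and all points distinct. This
changes $F^0$ into a function $F^1$ which is as $C^2$-close to it as we like.

{\em The connected sum.} Take flat charts at $x_i$ and $x_i'$ in which the conformal
factors at the centers equal a small number $u_0$. Join the two unit balls by
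$(t,\theta)\sim(\ell_i-t,\theta)$, where $u_0^2e^{-\kappa\ell_i}=\lambda c_i(\vartheta)$
and $\lambda\to0$. The result is a closed locally conformally flat manifold with one
puncture.

On such a neck put $\hat\beta=e^{-\kappa t}+e^{-\kappa(\ell_i-t)}$. If $w$ has zero
boundary values, then
$$\sup|w|/\hat\beta\leq C\int\sup_\theta|(\partial_t^2+\Delta_\theta-\kappa^2)w|\,
\hat\beta^{-1}dt .$$
Let $\varphi,\varphi'$ be small boundary values, possibly complex, and let
$v_\varphi,v_{\varphi'}$ be the smooth solutions on the two balls. We have
$\int(u_0\hat\beta)^{p-1}dt=O(u_0^{p-1})$. So the Dirichlet problem on the neck is
solved by contraction, uniquely among solutions of size $O(u_0\hat\beta)$ and
holomorphically in the data. The error of $v_\varphi(t)+v_{\varphi'}(\ell_i-t)$ tends to
zero in the integral norm above. Hence the solution differs from this sum by
$o(\hat\beta)$.

Apply lemma \ref{green} on each half of the neck, and define source terms $\Theta$ on
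$X$ and $Y$ as in section \ref{nonlinear}. They are holomorphic and of size
$O(\lambda)$. If the data on $X$ and $Y$ tend to those of $\psi_s$ and
$\psi_{\sigma,b}$, then as in (\ref{source})
\begin{equation}\label{reduced}
\int_X\dot\psi_s\,\Theta=-(n-2)|S^{n-1}|\,\lambda\,F^1_\vartheta(s,\sigma,b)+o(\lambda).
\end{equation}

{\em The reduced equation.} Consider the system
$$\FF(\xi)=(\Theta,(0,b))\ \mbox{ on }Y,\qquad
\NN_g(\psi')=\Theta+k\dot\psi_0\ \mbox{ on }X,$$
where the component $\sigma$ of $\xi$ is prescribed and
$\int_X(\psi'-\psi_s)\dot\psi_0=0$. By the implicit function theorem it has a unique
small solution $(\xi,\psi',k)$. This solution is holomorphic in $(s,\sigma,b)$ on a
fixed neighborhood of the origin, and is within $O(\lambda)$ of the solution for
$\Theta=0$. Pairing the second equation with $\dot\psi_s$ and using (\ref{reduced}), we
find that
$$F_\vartheta:=\frac{k\int_X\dot\psi_s\dot\psi_0}{(n-2)|S^{n-1}|\lambda}
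\ \longrightarrow\ F^1_\vartheta$$
uniformly. By Cauchy's estimates the convergence holds in $C^2$, so ($*$) holds for
small $\lambda$.

By the uniqueness statements, the real zeros of $F_\vartheta$ correspond exactly to the
nearby solutions on the core of the connected sum with mismatch $b$. Let $g_1$ be the
metric given by the zero $(s_*,\sigma_*,0)$. Its end is $\eta$-standard if the
approximations are fine enough. If $(s,\sigma,b)$ is near this zero and $b$ is
$\varsigma$-aligned, then ($*$) gives
$$F_\vartheta(s,\sigma,b)>F_\vartheta(s,\sigma,0)\geq0 .$$
So there is no solution with this mismatch. \qed

\section{Questions}\label{questions}

The main question left open is whether two singular Yamabe metrics on round spheres,
with equal necksizes, always have a gluing without auxiliary ends. By theorem
\ref{noaux}, a counterexample must involve either a metric which is not a limit of
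unmarked nondegenerate ones, or a necksize in the countable set $\mathcal X_n$. We have
not excluded either possibility. Theorem \ref{example} shows that a positive answer
would have to use a global property of the sphere.

A second question is whether the bound $N\leq d$ is optimal for large $d$. Each auxiliary
end carries $n+1$ parameters, so a configuration as in lemma \ref{balance} has at least
$d/(n+1)$ points. We do not know the least number of auxiliary ends which always
suffices.

\end{document}
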